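\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Surface diffusion near low-temperature first-order phase transitions without the local equilibrium approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kubo--Green collective diffusion coefficient, $D_c$, of a finite adsorbed layer near a low-temperature first-order transition, keeping all correlations between jumps. For a general class of lattice gases we prove that the coverage dependence of $D_c$ is a sum of two Lambert-function terms. This single formula covers the two-phase, crossover, and adjacent single-phase regimes at every observation time. Its zero-time case is the known local equilibrium result, with a smaller error. The two amplitudes in the formula are the conductivities of the pure phases. Under two conditions on the ground-state defects, we prove that they obey an Arrhenius law whose activation energy and prefactor are read off a finite resistor network. We solve these networks for the triangular lattice gas with bond and triangle interactions, along all three of its known first-order lines. The local equilibrium approximation is asymptotically exact in three of the four phases. In the phase of coverage $2/3$ it is too large by a factor exponential in the inverse temperature, precisely when the triangle repulsion exceeds $7/8$ of the bond attraction.
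\end{abstract}

\maketitle

\section{Introduction}

Mass transport in an adsorbed layer is characterized by the collective diffusion coefficient, $D_c$. For a lattice gas on $N$ sites it is the long-time value of the Kubo--Green ratio \cite{Ala02}
\begin{equation} \label{eq:Dc}
  D_c(t) = \frac{\sigma(t)}{\kappa}, \qquad
  \sigma(t) = \frac{\ev{|R_t|^2}}{4Nt}, \qquad
  \kappa = \frac{\Var n}{N}.
\end{equation}
Here $R_t$ is the sum of all particle displacements up to time $t$, $n$ is the number of particles, and the averages are grand canonical. The denominator $\kappa$ is the susceptibility divided by the inverse temperature $\beta$. The numerator $\sigma$, which we call the conductivity, is a kinetic quantity. The widely used local equilibrium approximation \cite{CT80,RE81} treats the jumps as uncorrelated, which amounts to replacing $\sigma(t)$ by $\sigma(0)$.

Within this approximation, Medved' and Trn\'{\i}k \cite{MT12} found how $D_c$ depends on the coverage $\theta$ near a low-temperature first-order transition (see also Refs.~\cite{MT11,MTC13}). They obtained a sum of two hyperbolas in the two-phase regime, with a relative error $O(N^{-1/4}\ln N)$, and a separate Lambert-function formula for each crossover.

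Ordered phases, however, are where jumps are most strongly correlated. This is seen in simulations \cite{Vat99} and in the approximate defect theory of the $c(2\times2)$ phase \cite{CU99}. Memory effects have recently been studied also by closure approximations and on small clusters \cite{MA26}. On the rigorous side, the bulk conductivity is given by a variational formula \cite{Sp91}, which yields upper bounds \cite{AKM17} and has a dual form in terms of flows \cite{Sh26}. The conductivity is known to stay positive at phase transitions \cite{SY95}, and it governs the hydrodynamic limit under mixing conditions \cite{VY97}. To our knowledge, these works give neither the finite-size behavior of the exact $D_c$ at coexistence nor a proof of its low-temperature asymptotics in an ordered phase.

In this paper we obtain both. Our analysis rests on two points. First, because $n$ is conserved, the exact conductivity obeys a lever rule. This leads to one formula for $D_c(\theta)$ in all regimes, Eq.~\eqref{eq:main}. Second, the current in a pure phase is carried by defects with a nonzero particle excess, and their optimal flow can be led around the other thermal defects at a negligible cost. This gives the amplitudes in the formula, Eq.~\eqref{eq:Arr}. For the model of Ref.~\cite{MT12} we evaluate them explicitly, Eq.~\eqref{eq:A}. In one of the four examples of that paper, the local equilibrium amplitude has the wrong activation energy.

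Section~\ref{sec:model} introduces the models and the equilibrium facts that we use. The coverage dependence of $D_c$ is derived in Sec.~\ref{sec:cov}. The amplitudes are computed in Sec.~\ref{sec:amp}, first in general and then for the triangular lattice. The last section contains concluding remarks.

\section{The model} \label{sec:model}

\subsection{Interactions and jumps}

The sites form a square or triangular lattice of unit spacing, wrapped on a torus of a fixed shape. The shortest period of the torus is $L$, so $N$ is of order $L^2$. A configuration $\eta$ has the energy $H = U(\eta) - \mu n(\eta)$, where $U$ is translation invariant and of finite range.

If exactly one end of a bond $b$ is occupied, the particle jumps along $b$ at the rate $w_b(\eta) = e^{-\beta B_b(\eta)}$. Otherwise $w_b = 0$. The bare hopping rate is absorbed in the unit of time. The jump has the displacement $r_b(\eta)$ and leads to the configuration $\eta^b$. The barrier $B_b$ may be any real, finite-range, translation-covariant function, independent of $\beta$ and $\mu$, for which $U + B_b$ is the same at $\eta$ and $\eta^b$. Thus detailed balance holds, and interactions of the activated particle are allowed.

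We assume that at some $\mu = \mu_0$ there are finitely many periodic ground states, that they fit the torus, and that the Peierls condition holds. We also assume that they form two classes, with $\nu_-$ and $\nu_+$ members. The members of a class are related by lattice symmetries preserving $U$ and $B$, and the class $+$ has the larger coverage.

Our example is the triangular model of Ref.~\cite{MT12}. There $U = \varepsilon_b N_b + \varepsilon_t N_t$, where $N_b$ and $N_t$ count the occupied bonds and elementary triangles. The barrier is $B_b(\eta) = U(\zeta) - U(\eta)$, where $\zeta$ is $\eta$ without the jumping particle. A lone particle has the diffusion coefficient $D_c^0 = 3/2$. The energy $H$ is a sum over elementary triangles, a triangle with $k$ particles contributing $v_k$:
\begin{equation} \label{eq:vk}
  v_0 = 0, \quad v_1 = -\frac\mu6, \quad
  v_2 = \frac{\varepsilon_b}2 - \frac\mu3, \quad
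  v_3 = \frac{3\varepsilon_b}2 + \varepsilon_t - \frac\mu2 .
\end{equation}
The ground states of the phase $p_{k/3}$ have $k$ particles in every triangle. The values of $k$ in two triangles with a common bond differ by at most one. Hence our assumptions hold whenever exactly two $v_k$ are minimal and their indices differ by at least two. These are the three first-order lines $p_0$--$p_1$, $p_0$--$p_{2/3}$, and $p_{1/3}$--$p_1$ of Ref.~\cite{MT12}.

\subsection{The conductivity}

Let $\cL$ be the generator of the dynamics, $J = \sum_b w_b r_b$, and $\nabla_b F(\eta) = F(\eta^b) - F(\eta)$. The following standard relations \cite{Sp91} hold in any mixture of canonical ensembles. Expanding $|R_t|^2$ in pairs of jumps and using reversibility, one gets
\begin{equation} \label{eq:GK}
  \sigma(t) = \frac1{4N} \sum_b \ev{w_b |r_b|^2}
  - \frac1{2N} \int_0^t \Bigl(1 - \frac st\Bigr)
  \ev{J \cdot e^{s\cL} J}\, ds .
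\end{equation}
The integrand is nonnegative, so $\sigma(t)$ is nonincreasing. For the triangular model $\sigma(0) = D_c^0 e^{\beta\mu} P$, where $P$ is the probability that a bond is vacant. This is the starting point of Ref.~\cite{MT12}.

Detailed balance gives $\ev{J\cdot F} = -\frac12 \sum_b \ev{w_b r_b\cdot\nabla_b F}$ for every $\mathbb R^2$-valued $F$. Completing the square then yields
\begin{equation} \label{eq:var}
  \sigma(\infty) = \min_F \cE(F), \qquad
  \cE(F) = \frac1{4N} \sum_b \ev{w_b |r_b + \nabla_b F|^2}.
\end{equation}
Equation~\eqref{eq:GK} also applies to $R_t + F(\eta_t) - F(\eta_0)$, with $r_b + \nabla_b F$ in place of $r_b$. The mean square of this quantity is therefore at most $4Nt\,\cE(F)$, and the triangle inequality gives
\begin{equation} \label{eq:tri}
  \sqrt{\sigma(t)} \le \sqrt{\cE(F)} + \sqrt{\ev{|F|^2}/Nt}.
\end{equation}

\subsection{Low-temperature phases}

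\emph{Notation.} The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $N$. They may depend on $\beta$ only in Sec.~\ref{sec:cov} and in estimates that involve $L$.

We use two results of the Pirogov--Sinai theory \cite{Za84,BI89,BK90}, valid for all large $\beta$.

(P1) There are a transition point $\mu_t$ and two $C^4$ functions $\psi_\pm$ of $h = \beta(\mu - \mu_t)$, equal at $h = 0$, such that $N^{-1}\ln Z \to \max\psi_\pm$ for small $h$. For $|h| \le c/L$ the partition function is
\begin{equation} \label{eq:Z}
  Z = \nu_- e^{N\psi_-(h)} + \nu_+ e^{N\psi_+(h)} + O(e^{-cL})\, Z,
\end{equation}
and the first four derivatives of the remainder obey the same bound. The coverages $\theta_\pm = \psi_\pm'(0)$ differ from their ground-state values by $O(e^{-c\beta})$. Also $\beta(\mu_t - \mu_0) = O(e^{-c\beta})$.

(P2) For a ground state $g$, let $\Omega_g$ be the set of configurations whose contours all have diameters below $L/3$ and whose exterior is in the state $g$. At $\mu_t$ each $\Omega_g$ has the probability $1/(\nu_- + \nu_+) + O(e^{-cL})$. Let $\pi^g$ be the Gibbs measure at $\mu_t$ conditioned on $\Omega_g$. The $\pi^g$-probability that given distinct contours $\gamma_1,\dots,\gamma_k$ are all external is at most $\exp(-c\beta\sum_i|\gamma_i|)$. There are at most $C^m$ contours of size $m$ through a site.

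We need three consequences of (P2).

\emph{Islands.} Fix a large margin $\rho$, independent of $\beta$. Take all sites within the distance $\rho$ of an external contour or its interior, and call the components of this set islands. Let $d(x)$ be the diameter of the island containing $x$, with $d(x) = 0$ if there is none. If $d(x) \ge m$, then a chain of distinct external contours with touching neighborhoods starts at $x$ and has a total size $M \ge cm$. There are at most $C^M$ such chains, so
\begin{equation} \label{eq:isl}
  \pi^g\bigl(d(x) \ge m\bigr) \le C e^{-c\beta m}, \qquad m \ge 1 .
\end{equation}

\emph{Decay of correlations.} Let $|f|, |f'| \le 1$. Suppose that $f$ depends on a disk of radius $l \le L/10$ and $f'$ on the sites farther than $l$ from this disk. Then
\begin{equation} \label{eq:mix}
  |\Cov_{\pi^g}(f,f')| \le C e^{-cl}, \qquad
  |\pi^g(f) - \pi^g_\infty(f)| \le C e^{-cL},
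\end{equation}
where $\pi^g_\infty$ is the infinite-volume state. This follows by a disagreement argument \cite{vdB93}. The bound~\eqref{eq:isl} also holds for the islands formed jointly by two independent configurations. If all joint islands meeting the disk have diameters below $l$, exchange the two configurations on them. This involution preserves the product measure, exchanges the values of $f$, and leaves those of $f'$ unchanged. That proves the first bound. The same exchange between any two tori proves the second.

\emph{Regular configurations.} Fix a small $\delta > 0$. Call $\eta\in\Omega_g$ regular if its islands have diameters below $L/10$ and it differs from $g$ on at most $\delta N$ sites. A contour with its interior has the volume $\vol\gamma \le C|\gamma|\min(|\gamma|, L)$. Expanding the product over external contours and using (P2), we get
\[
  \pi^g\Bigl(\prod_{\gamma\ \mathrm{external}} e^{\vol\gamma/L}\Bigr)
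  \le \exp\sum_\gamma e^{-c\beta|\gamma|}\bigl(e^{\vol\gamma/L} - 1\bigr)
  \le \exp\bigl(C e^{-c\beta} N/L\bigr).
\]
By Markov's inequality and Eq.~\eqref{eq:isl}, the configurations that are not regular have the probability $O(e^{-cL})$.

Finally, let $\Omega_+$ be the event that $n/N$ exceeds the mean of the two ground-state coverages, and let $\Omega_-$ be its complement. Let $\pi^\pm$ be the Gibbs measure at $\mu_t$ conditioned on $\Omega_\pm$. It is a mixture of canonical ensembles. By the last estimate, it is within $O(e^{-cL})$ in total variation of the uniform mixture of the $\pi^g$ in the class $\pm$.

\section{The coverage dependence of $D_c$} \label{sec:cov}

In this section $\beta$ is large and fixed. We write $\Delta = \theta_+ - \theta_-$, $\kappa_\pm = \psi_\pm''(0)$, and $\delta_N = N^{-1}\ln^2 N$.

\subsection{Coverage and susceptibility}

Given the configuration outside a sufficiently sparse sublattice, the occupations on it are independent and have variances at least $c$. Thus $\kappa \ge c$ for all small $h$. It follows that $\max\psi_\pm$ is uniformly convex, and so $\kappa_\pm > 0$.

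Let $\lambda_\pm$ be proportional to $\nu_\pm e^{N\psi_\pm}$, with $\lambda_- + \lambda_+ = 1$. In any window $|h| \le K'\ln N/N$, Eq.~\eqref{eq:Z} gives
\begin{equation} \label{eq:stat}
\begin{aligned}
  \ln(\lambda_+/\lambda_-) &= \ln(\nu_+/\nu_-) + N\Delta h + O(\delta_N), \\
  \theta &= \lambda_-(\theta_- + \kappa_- h) + \lambda_+(\theta_+ + \kappa_+ h)
    + O(\delta_N/N), \\
  \kappa &= \hat\kappa\,[1 + O(\delta_N)], \qquad
  \hat\kappa = \lambda_-\kappa_- + \lambda_+\kappa_+ + N\Delta^2\lambda_-\lambda_+ .
\end{aligned}
\end{equation}
The coverage increases with $h$. Hence, for any fixed $K$, a window with large enough $K'$ contains all coverages
\begin{equation} \label{eq:range}
  \theta_- - K\,\frac{\ln N}N \le \theta \le \theta_+ + K\,\frac{\ln N}N .
\end{equation}

Equation~\eqref{eq:Z} also gives $\ev{(n/N)^k} = \sum_\pm\lambda_\pm\psi_\pm'(h)^k + O(1/N)$ for $k \le 4$. The mean of $(n/N - \theta_-)^2(n/N - \theta_+)^2$ is therefore $O(1/N)$. Setting $n' = n - N\theta_\pm$ on $\Omega_\pm$, we conclude that throughout the window
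\begin{equation} \label{eq:conc}
  \ev{n'^2} \le CN .
\end{equation}

\subsection{Single-phase conductivities}

Let $s(n)$ be the value of $\sigma(t)$ in the canonical ensemble with $n$ particles. Since $n$ is conserved, the conductivity of any mixture is the average of $s(n)$. Define
\begin{equation} \label{eq:amp}
  \sigma_\pm^N(t) = \pi^\pm(s).
\end{equation}
Clearly $0 \le s \le C$. In Sec.~\ref{sec:lower} we show, independently of the present section, that $\sigma^N_\pm(t) \ge c$ for all $t$ and all large $N$.

For finite $t$, Eq.~\eqref{eq:GK} says that $s(n)$ is the conditional mean, given $n$, of $\bar\Psi = N^{-1}\sum_b\Psi_b$, where
\[
  \Psi_b = \frac14\, w_b r_b\cdot\Bigl[r_b
  + \int_0^t\Bigl(1 - \frac{t'}t\Bigr)\nabla_b\, e^{t'\cL}J\,dt'\Bigr].
\]
Realize the dynamics by Poisson clocks on the bonds \cite{Li85}. To transmit an influence over a distance $l$ in time $t$, a chain of at least $cl$ rings is needed. Its probability is at most $C\sum_{k\ge cl}(Ct)^k/k! \le Ce^{Ct - l}$. Hence $|\Psi_b| \le Ce^{Ct}$. Moreover, $\Psi_b$ is uniformly within $Ce^{Ct - cl}$ of a function of the sites within the distance $l$ of $b$. For $l \le L/10$ this function does not depend on the torus.

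By Eq.~\eqref{eq:mix}, $\bar\Psi$ has the variance $O(e^{Ct}/N)$ under $\pi^g$, and its mean is within $O(e^{Ct - cL})$ of an infinite-volume value. By symmetry this value, $\sigma_\pm(t)$, is the same for all $g$ in a class. Conditioning on $n$ cannot increase a variance, so
\begin{equation} \label{eq:bulk}
  \sigma^N_\pm(t) = \sigma_\pm(t) + O(e^{Ct - cL}), \qquad
  \Var_{\pi^\pm} s = O(e^{Ct}/N).
\end{equation}
As $t\to\infty$, $\sigma_\pm(t)$ decreases to the bulk Green--Kubo conductivity $\sigma_\pm$ of the phase.

\subsection{The lever rule}

Let $\pi$ be the Gibbs measure at a value of $h$ in the window. Let $\tilde\pi$ be the probability measure proportional to $e^{-hn'}\pi$. It is a mixture of $\pi^-$ and $\pi^+$. Thus Eq.~\eqref{eq:conc}, taken at $h = 0$, gives $\tilde\pi(n'^2) \le CN$.

Set $X^2 = \sum_\eta(\sqrt\pi - \sqrt{\tilde\pi})^2$. From $(\sqrt x - \sqrt y)^2 \le (x - y)\ln(x/y)$ and the Schwarz inequality,
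\[
  X^2 \le h\,[\pi(n') - \tilde\pi(n')]
  \le |h|\,X\,\bigl[\pi(n'^2)^{1/2} + \tilde\pi(n'^2)^{1/2}\bigr].
\]
Therefore $X = O(N^{-1/2}\ln N)$.

By Eq.~\eqref{eq:mix}, the coverages $\pi^\pm(n/N)$ converge with an error $O(e^{-cL})$. By Eq.~\eqref{eq:conc}, their limits are $\theta_\pm$. Let $\Lambda$ be the affine function equal to $\sigma^N_\pm(t)$ at $\pi^\pm(n/N)$, and let $f = s(n) - \Lambda(n/N)$. This function is bounded and has zero mean under $\pi^\pm$, hence also under $\tilde\pi$. Writing
$\pi - \tilde\pi = (\sqrt\pi - \sqrt{\tilde\pi})^2 + 2\sqrt{\tilde\pi}\,(\sqrt\pi - \sqrt{\tilde\pi})$, we get
\[
  |\sigma(t) - \Lambda(\theta)| = |\pi(f)| \le CX^2 + 2X\,\tilde\pi(f^2)^{1/2}.
\]
Always $\tilde\pi(f^2) \le C$. For bounded $t$, Eqs.~\eqref{eq:conc} and \eqref{eq:bulk} give $\tilde\pi(f^2) \le C/N$. Together with Eq.~\eqref{eq:stat}, this proves
\begin{equation} \label{eq:lever}
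  \sigma(t) = \bigl[\lambda_-\sigma^N_-(t) + \lambda_+\sigma^N_+(t)\bigr](1 + \epsilon),
\end{equation}
where $\epsilon = O(N^{-1/2}\ln N)$ uniformly in $t$, and $\epsilon = O(\delta_N)$ for bounded $t$.

\subsection{A single formula for all regimes}

It remains to eliminate $h$. Let $z_\pm = N\Delta^2\lambda_\mp/\kappa_\pm$. Since $\hat\kappa = \lambda_\pm\kappa_\pm(1 + z_\pm) + \lambda_\mp\kappa_\mp$, we have
\begin{equation} \label{eq:split}
  0 \le \frac1{\kappa_\pm(1 + z_\pm)} - \frac{\lambda_\pm}{\hat\kappa}
  \le \frac{\kappa_\mp}{N\Delta^2\hat\kappa}.
\end{equation}
We compare $z_\pm$ with the functions
\begin{equation} \label{eq:omega}
  \omega_\pm(\theta) = W(e^{y_\pm}), \qquad
  y_\pm = \ln\frac{N\Delta^2\nu_\mp}{\kappa_\pm\nu_\pm}
  \mp \frac{N\Delta(\theta - \theta_\pm)}{\kappa_\pm},
\end{equation}
where $W$ is the Lambert function. They were introduced in Ref.~\cite{MT12} for the two crossovers. By Eq.~\eqref{eq:stat},
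\[
  y_- - z_- - \ln z_- = -\ln\lambda_-
  + N\Delta h\,\lambda_+\Bigl(\frac{\kappa_+}{\kappa_-} - 1\Bigr) + O(\delta_N).
\]
In the window $\lambda_- \ge N^{-C}$, so $-\ln\lambda_- \le C\lambda_+\ln N$. The right-hand side is thus $O[(1 + z_-)\delta_N]$. The map $y\mapsto W(e^y)$ is the inverse of $z\mapsto z + \ln z$ and has a slope below one. Hence $1 + \omega_- = (1 + z_-)[1 + O(\delta_N)]$ in the whole window, and likewise for $\omega_+$. Combining this with Eqs.~\eqref{eq:lever} and \eqref{eq:split}, we arrive at our first result.

\medskip\noindent\textbf{Result 1.} \emph{Let $\beta$ be large and $K$ fixed. For all coverages in the interval~\eqref{eq:range} and all $0 \le t \le \infty$,}
\begin{equation} \label{eq:main}
  D_c(\theta,t) = \left\{
  \frac{\sigma^N_-(t)}{\kappa_-[1 + \omega_-(\theta)]}
  + \frac{\sigma^N_+(t)}{\kappa_+[1 + \omega_+(\theta)]}\right\}(1 + \epsilon),
\end{equation}
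\emph{where $\epsilon = O(N^{-1/2}\ln N)$ uniformly in $\theta$ and $t$. For bounded $t$ the error is $O(N^{-1}\ln^2N)$. For $t \le cL$ the amplitudes may be replaced by the size-independent values $\sigma_\pm(t)$.}
\medskip

The three regimes of Ref.~\cite{MT12} are limiting cases of Eq.~\eqref{eq:main}. For $\theta_- < \theta < \theta_+$ one has $\omega_\pm = N\Delta|\theta - \theta_\pm|/\kappa_\pm + O(\ln N)$. In the two-phase regime, where both $|\theta - \theta_\pm| \gg \ln N/N$, this gives
\begin{equation} \label{eq:hyp}
  D_c \approx \frac1{N\Delta}\left[\frac{\sigma^N_-(t)}{\theta - \theta_-}
  + \frac{\sigma^N_+(t)}{\theta_+ - \theta}\right].
\end{equation}
In a crossover, one term of Eq.~\eqref{eq:main} dominates. Beyond the crossover its $\omega_\pm$ tends to zero, and $D_c$ reaches the single-phase plateau $\sigma^N_\pm(t)/\kappa_\pm$.

At $t = 0$ we recover the local equilibrium formulas, now with the error $O(N^{-1}\ln^2N)$. Correlations between jumps enter only through the two amplitudes, which we compute next.

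\section{The temperature dependence of the amplitudes} \label{sec:amp}

We fix one phase, drop the subscript $\pm$, and let $g$ be one of its ground states. All constructions are carried over to its other ground states by symmetry. We write $x\simeq y$ for $x = y\,[1 + O(e^{-c\beta})]$. The size $N$ is taken so large, depending on $\beta$, that terms vanishing as $N\to\infty$ are absorbed in the errors.

\subsection{The graph of defects}

Let $\cP$ be the lattice of periods of $g$, and $T_a$ the translation by $a\in\cP$. A \emph{defect} is a configuration $\xi$ of the infinite lattice that differs from $g$ on a finite set $V(\xi)$. Its \emph{charge} $Q(\xi)$ and its energy $E(\xi)$ are the excesses over $g$ of the particle number and of $H$ at $\mu_0$.

A jump from $\xi$ along $b$ is an \emph{edge} $e$ joining $\xi$ to $\xi^b$. It has a displacement $r(e)$, which changes sign with the orientation, a support $V(e) = V(\xi)\cup b$, and a saddle energy $E(e) = E(\xi) + B_b(\xi)$. Let $\cG(E)$ be the graph formed by the edges with $E(e) \le E$. The charge is constant on each of its components. We call a component \emph{mobile} if its charge is nonzero and it is invariant under some $T_a$ with $a\ne0$.

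By the Peierls condition, $|V(e)|$ is bounded on $\cG(E)$. Only finitely many saddle energies therefore lie below any $E$, and we may define
\begin{equation}
  E_0 = \min_e E(e), \qquad
  E_* = \min\{E : \cG(E) \text{ has a mobile component}\}.
\end{equation}
The value $E_*$ is finite, because a one-site defect can be carried to any of its translates by finitely many jumps. Such minimax barriers are familiar from hopping conduction \cite{AHL71}, and dilute mobile defects from the theory of diffusion in solids \cite{AL93,CU99}.

The graph $\cG(E_0)$ has finitely many edges up to translations. Indeed, if $V(e)$ had a part out of the interaction range of the rest, which contains $b$, then erasing that part would lower $E(e)$. For the sharp asymptotics we shall assume the following.

(G1) $\cG(E_*)$ has finitely many edges up to translations.

(G2) Each mobile component of $\cG(E_*)$ is invariant under two independent translations.

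Let $\Av_\cG$ denote the sum over the unoriented edges of $\cG$, taken per lattice site. Define
\begin{equation} \label{eq:S}
  S_0 = \tfrac12\Av_{\cG(E_0)}|r|^2, \qquad
  S_* = \min_u\tfrac12\Av_{\cG(E_*)}|r + \nabla u|^2 .
\end{equation}
The minimum is over the $\cP$-invariant, $\mathbb R^2$-valued functions $u$ of the vertices such that $r + \nabla u = 0$ on all edges with $E(e) < E_*$. Under (G1) this is a Kirchhoff problem on a finite network. The edges at the level $E_*$ are unit resistors, and the lower ones are short circuits.

The constraint can be met. In fact, $r$ is the gradient of the dipole moment $\sum_x x\,(\xi_x - g_x)$, which changes by $Qa$ under $T_a$. On neutral components, take $u$ equal to minus this moment. For charged components that are not mobile, do so on one component from each translation class and extend $u$ by invariance. Thus $r + \nabla u$ can be made zero on every component that is not mobile. On the other hand, its sum along a path from $\xi$ to $T_a\xi$ is always $Qa$. Hence $S_* > 0$.

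\subsection{Upper bound}

Suppose that $\cG(E)$ has finitely many edges up to translations, with supports of diameter at most $d_0$. Let $u$ be an invariant function of its vertices, normalized by $u(g) = 0$. Put
\[
  F_g(\eta) = \sum_{\xi\ne g} u(\xi)\,
  \mathbf 1\bigl[\eta = \xi \text{ within the distance } d_0 \text{ of } V(\xi)\bigr],
\]
where $\xi$ runs over the vertices. If $\eta$ is itself a vertex, only $\xi = \eta$ can contribute, so that $F_g(\eta) = u(\eta)$.

On the torus, take $F = F_g - \pi^g(F_g)$ on the regular part of each $\Omega_g$, and $F = 0$ elsewhere. By Eq.~\eqref{eq:mix}, $\ev{|F|^2} \le CN$. One jump cannot connect the regular parts of two different $\Omega_g$. By detailed balance, the jumps with an end that is not regular contribute $O(N^2e^{-cL})$ to $\cE(F)$. It therefore suffices to estimate $\pi^g(w_b|r_b + \nabla_bF_g|^2)$.

Let $x$ be an end of $b$. Let $\xi$ agree with $\eta$ on the island of $x$ and with $g$ elsewhere. For a large margin $\rho$, the quantity $w_b|r_b + \nabla_bF_g|^2$ is the same for $\eta$ and $\xi$, and it is at most $Ce^{C\beta}$. By Eq.~\eqref{eq:isl}, the islands of diameter at least $m$ contribute $O(e^{-\beta(E+1)})$ if $m$ is a large constant.

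Only finitely many $\xi$ remain. Erasing a given one is an injective map into $\Omega_g$, so its probability is at most
\[
  e^{-\beta E(\xi) + \beta(\mu_t - \mu_0)Q(\xi)} \simeq e^{-\beta E(\xi)}.
\]
The edges $(\xi,b)$ outside $\cG(E)$ thus contribute $O(e^{-\beta(E+c)})$. On the other edges $\nabla F_g = \nabla u$, and each of them is counted from both ends. Consequently,
\begin{equation} \label{eq:upper}
  \cE(F) \le \tfrac12(1 + Ce^{-c\beta})
  \Av_{\cG(E)} e^{-\beta E(e)}|r + \nabla u|^2 + Ce^{-\beta(E+c)}.
\end{equation}

\subsection{Lower bound} \label{sec:lower}

Let $\cH$ be an invariant subgraph of some $\cG(E)$ with finitely many edges up to translations. Let $d_0$ exceed the diameters of their supports and the ranges of $U$ and $B$.

Take a regular $\eta\in\Omega_g$ and extend it periodically to the plane. Call an edge $e$ of $\cH$ \emph{free} if $\eta = g$ within the distance $d_0$ of $V(e)$. Let $\eta\oplus\xi$ be the torus configuration obtained from $\eta$ by reversing the occupations on $V(\xi)$. A free edge $e = (\xi,b)$ gives a jump of $\eta\oplus\xi$ with
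\[
  \pi^\pm(\eta\oplus\xi)\,w_b(\eta\oplus\xi) \simeq \pi^\pm(\eta)\,e^{-\beta E(e)}.
\]
This jump determines $g$, by regularity. It determines $e$ up to the periods of the torus, since $e$ can be read off within the distance $d_0$ of $b$. Hence it also determines $\eta$, and no jump is obtained twice. For any $F$, with $u_\eta(\xi) = F(\eta\oplus\xi)$, we get
\begin{equation} \label{eq:implant}
  \cE(F) \ge \tfrac12(1 - Ce^{-c\beta})\sum_{\eta\ \mathrm{regular}}\pi^\pm(\eta)
  \Av_\cH\mathbf 1[e\text{ free}]\,e^{-\beta E(e)}|r + \nabla u_\eta|^2 .
\end{equation}

Now suppose that each component of $\cH$ is charged and invariant under two independent translations. There are then finitely many components. Let $I$ be an invariant, divergence-free, $\mathbb R^2$-valued flow on $\cH$, independent of $\beta$. We deform $I$ so that it uses only free edges, treating each component separately.

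Let the component be invariant under the lattice $\cP'$ spanned by $a_1$ and $a_2$. Choose a vertex $\xi_0$ and paths $\Pi_i$ from $\xi_0$ to $T_{a_i}\xi_0$, regarded as unit flows. Then
\[
  Y = \Pi_1 + T_{a_1}\Pi_2 - T_{a_2}\Pi_1 - \Pi_2
\]
is a finite cycle, and $\sum_{a\in\cP'}T_aY = 0$. For a linear function $\phi$ on the plane,
\[
  \sum_{a\in\cP'}\phi(a)\,T_aY
  = \sum_{a\in\cP'}T_a\bigl[\phi(a_2)\Pi_1 - \phi(a_1)\Pi_2\bigr].
\]
On the finite quotient of the component by $\cP'$, the flow $I$ is a linear combination of closed walks from $\xi_0$. Each of them lifts to a path from $\xi_0$ to a translate of $\xi_0$. Such a path differs by a finite cycle from a concatenation of translates of $\pm\Pi_1$ and $\pm\Pi_2$. Therefore
\begin{equation}
  I = \sum_{a\in\cP'}\bigl[\phi(a)\,T_aY + T_aY'\bigr]
\end{equation}
for some linear $\phi$ and some finitely supported, divergence-free $Y'$.

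Choose a base point in every island of $\eta$, consistently with the periods of the torus. Whenever $a$ lies in an island, replace $\phi(a)$ by the value of $\phi$ at the base point, and omit $T_aY'$. Call the result $\tilde I$. It has three properties.

First, $\tilde I$ is divergence free, being a locally finite sum of cycles. It shares a two-dimensional lattice of periods with $u_\eta$. Hence $\Av_\cH\tilde I\cdot\nabla u_\eta = 0$.

Second, $\tilde I$ vanishes on every edge $e$ that is not free. Indeed, for a large margin $\rho$, all $a$ for which $T_aY$ or $T_aY'$ uses $e$ lie in one island. Thus $\tilde I(e)$ is a multiple of $\sum_aT_aY(e) = 0$.

Third, $|\tilde I(e) - I(e)| \le C\sum_a d(a)$, where the sum is over boundedly many $a$ near $V(e)$. By Eq.~\eqref{eq:isl}, the mean of $\Av_\cH|\tilde I - I|^2$ over $\eta$ is $O(e^{-c\beta})$.

We now argue as in Thomson's principle (cf.\ Ref.~\cite{Sh26}). On the free edges in Eq.~\eqref{eq:implant} we insert the inequality
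\[
  e^{-\beta E(e)}|q|^2 \ge e^{-\beta E}\bigl(2\tilde I\cdot q
  - e^{\beta[E(e) - E]}|\tilde I|^2\bigr), \qquad q = r + \nabla u_\eta .
\]
By the second property the sum extends to all of $\cH$. By the first, $F$ drops out. By the third, $\tilde I$ may be replaced by $I$. Thus
\begin{equation} \label{eq:lower}
  \sigma^N(\infty) \ge e^{-\beta E}\Bigl\{\tfrac12\Av_\cH
  \bigl(2I\cdot r - e^{\beta[E(e) - E]}|I|^2\bigr) - Ce^{-c\beta}\Bigr\}.
\end{equation}

This gives the positivity used in Sec.~\ref{sec:cov}, without (G1) or (G2). Let $\xi_0$ be a one-site defect. Let $\cH$ consist of all translates of two paths $\Pi_i$ from $\xi_0$ to $T_{a_i}\xi_0$, where $a_1, a_2$ span $\cP$. Take $I = \alpha\,Q(\xi_0)\,a_1\sum_{a\in\cP}T_a\Pi_1$. The linear term in Eq.~\eqref{eq:lower} is a positive multiple of $\alpha$, and the quadratic term is $O(\alpha^2)$. For a small $\alpha > 0$ and large $\beta$, the bound is positive and independent of $N$.

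\subsection{The Arrhenius law}

First take $E = E_0$. Equation~\eqref{eq:upper} with $u = 0$ and Eq.~\eqref{eq:implant} with $F = 0$ give $\sigma^N(0)\simeq S_0e^{-\beta E_0}$, because an edge is free with the probability $1 - O(e^{-c\beta})$. If $E_* > E_0$, we may instead choose $u$ with $r + \nabla u = 0$ on $\cG(E_0)$. Then $\cE(F) = O(e^{-\beta(E_0+c)})$.

Next assume (G1) and (G2), take $E = E_*$, and let $u$ be a minimizer in Eq.~\eqref{eq:S}. Equation~\eqref{eq:upper} bounds $\cE(F)$ by $e^{-\beta E_*}(S_* + Ce^{-c\beta})$. For the lower bound, let $\cH$ be the union of the mobile components. Put $I = r + \nabla u$ on its edges at the level $E_*$. On the lower edges, let $I$ be the Lagrange multipliers of the constraints. The stationarity of $u$ says that $I$ is divergence free, so
\[
  \tfrac12\Av_\cH I\cdot r = \tfrac12\Av_\cH I\cdot(r + \nabla u) = S_* .
\]
The lower edges contribute $O(e^{-c\beta})$ to the quadratic term in Eq.~\eqref{eq:lower}. The curly bracket there thus equals $S_* + O(e^{-c\beta})$.

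Finally, Eq.~\eqref{eq:tri} and the monotonicity of $\sigma^N(t)$ extend these bounds to large finite times. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Let $\beta$ be large, $N \ge N_0(\beta)$, and $t_0(\beta) \le t \le \infty$. The local equilibrium amplitude is $\sigma^N(0)\simeq S_0e^{-\beta E_0}$. If $E_* > E_0$, then $\sigma^N(t)/\sigma^N(0) = O(e^{-c\beta})$. If (G1) and (G2) hold, then}
\begin{equation} \label{eq:Arr}
  \sigma^N(t) \simeq S_*\,e^{-\beta E_*}.
\end{equation}
\emph{The errors are uniform in $N$ and $t$, so the same holds for the bulk conductivity.}

\subsection{Application to the triangular lattice}

In the triangular model an edge is specified by a defect $\zeta$ and a bond that is vacant in $\zeta$. Its two vertices arise by placing a particle at either end of the bond. Its saddle energy is $E(\zeta) - \mu_0$, and its charge is $Q(\zeta) + 1$.

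We use a geometric fact. The outer boundary of a finite connected set of sites is a polygon on the dual honeycomb lattice, and it makes one full turn. If its length is $\ell$, it therefore passes through $\ell/2 + 3$ triangles with one site of the set and $\ell/2 - 3$ triangles with two. The sets with $\ell \le 14$ have at most four sites \cite{HH76}. They are a site ($\ell = 6$), a bond ($10$), an elementary triangle ($12$), and a three-site chain or a rhombus ($14$).

\emph{Phases $p_0$ and $p_{1/3}$.} The ground state has vacant bonds, so $E_0 = -\mu_0$. The graph $\cG(E_0)$ describes one extra particle on the triangular or honeycomb lattice of vacant sites. It is connected and mobile, so $E_* = E_0$, and (G1) and (G2) hold. The displacements at each vertex sum to zero, so $u = 0$ is optimal. Thus $S_* = S_0$, which equals $3/2$ for $p_0$ and $1/2$ for $p_{1/3}$.

\emph{Phase $p_1$.} On both of its lines $v_2 > v_3$ and $v_0, v_1 \ge v_3$. A vacant cluster containing a bond has $\ell \ge 10$. Hence $E(\zeta) \ge 8(v_2 - v_3) + 2(v_1 - v_3)$, with equality only if $\zeta$ is a single pair of adjacent vacancies. So $\cG(E_0)$ describes one vacancy on the triangular lattice. Again $E_* = E_0$ and $S_* = S_0 = 3/2$.

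\emph{Phase $p_{2/3}$.} Here $\mu_0 = 3\varepsilon_b/2$, $v_0 = v_2 = 0$, and
\[
  v_1 = |\varepsilon_b|/4 > 0, \qquad v_3 = \varepsilon_t - 3|\varepsilon_b|/4 > 0 .
\]
The occupied sites $x, x',\dots$ of $g$ form a honeycomb lattice, and the vacant sites $y, y',\dots$ are the centers of its hexagons. A defect with $n_k$ triangles containing $k$ particles has the energy $v_1n_1 + v_3n_3$. The sum $n_1 + n_3$ counts the triangles with an odd number of sites of $V(\zeta)$. Let
\[
  M = \min\{8v_1,\ 4v_1 + 4v_3,\ 2v_1 + 8v_3\}.
\]
We claim that every $\zeta$ with a vacant bond and $E(\zeta) \le M$ belongs to one of the following families, in which $x'$, $y$, and $y'$ are neighbors of $x$:
\begin{center}
\begin{tabular}{cccc}
family & \quad$V(\zeta)$\quad & \quad$E(\zeta)$\quad & \quad charge of the edges\\ \hline
(i) & $\{x\}$ & $6v_1$ & $0$\\
(ii) & $\{x,x'\}$ & $8v_1$ & $-1$\\
(iii) & $\{x,y\}$ & $4v_1 + 4v_3$ & $+1$\\
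(iv) & $\{y,x,y'\}$ & $2v_1 + 8v_3$ & $+2$
\end{tabular}
\end{center}

If $V(\zeta)$ is a site or a bond, we get (i)--(iii), since $\{y\}$ has no vacant bond. Otherwise the geometric fact gives $n_1 + n_3 \ge 9$. If moreover $n_1 \ge 4$, then $E(\zeta) \ge 4v_1 + 5\min(v_1,v_3) > M$.

So let $n_1 \le 3$, and apply the geometric fact to the vacant clusters of $\zeta$. Exactly one of them is not a single site. It is either a bond, with $n_1 = 2$, or a triangle, with $n_1 = 3$. It touches $10$ or $13$ triangles, respectively, and every other vacancy touches six triangles of its own. In $g$ all triangles are grouped in such sixes. The number of untouched triangles is therefore $n_3\equiv2$ or $5\pmod 6$, respectively. Since $n_1 + n_3 \ge 9$, only $(n_1,n_3) = (2,8)$ is compatible with $E(\zeta) \le M$.

In that case there are ten odd triangles, so $V(\zeta)$ is connected and has $\ell \le 14$. It contains two centers, because $n_3 > 6$. The rhombus has twelve odd triangles, which leaves the chain $\{y,x,y'\}$. This proves the claim.

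The four families have different charges, so they form separate networks. Family (i) is neutral: a particle jumps into a center and back. The other three are connected and mobile. We evaluate their contributions to Eq.~\eqref{eq:S} by series and parallel reduction. In each reduced network the displacements at every vertex sum to zero, so $u = 0$ is optimal there.

In (ii) a vacancy moves between $x$ and $x'$. The particle goes either directly or in two jumps through one of the two common neighboring centers. The remaining edges are dead ends. The conductance is $1 + \frac12 + \frac12 = 2$, the displacement has unit length, and there is one such link per site. The contribution is $1$.

In (iii) an interstitial moves from $y$ to a nearest center $y'$. A common neighbor $x$ jumps to $y'$, and the particle at $y$ then fills $x$. There are two choices of $x$, so the conductance is $\frac12 + \frac12 = 1$. The squared displacement is $3$, and there is one link per site. The contribution is $3/2$.

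In (iv) a pair of interstitials $\{y,y'\}$ moves through the symmetric state in which $x$ is vacant and its three neighboring centers are filled. The pair has two opposite jumps, and the symmetric state has three jumps at $120^\circ$. There are two edges per site, and the contribution is $1$.

Hence $E_* = M - \mu_0$, and (G1) and (G2) hold. Result~2 now gives all the amplitudes.

\medskip\noindent\textbf{Result 3.} \emph{At every point of the three first-order lines of the triangular model, and for $\beta$, $N$, and $t$ as in Result~2, the amplitude of the phase $p_\alpha$ in Eq.~\eqref{eq:main} is $\sigma^N(t)\simeq D_c^0e^{\beta\mu_0}A_\alpha$, where}
\begin{equation} \label{eq:A}
\begin{gathered}
  A_0 = 1, \qquad A_{1/3} = \tfrac13, \qquad
  A_1 = e^{-\beta(2\mu_0 - 11\varepsilon_b - 10\varepsilon_t)}, \\
  A_{2/3} = \tfrac23\,e^{-8\beta v_1} + e^{-\beta(4v_1 + 4v_3)}
  + \tfrac23\,e^{-\beta(2v_1 + 8v_3)}.
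\end{gathered}
\end{equation}

In $p_0$, $p_{1/3}$, and $p_1$ these values agree with the local equilibrium approximation. In $p_{2/3}$ the families (i), (iii), and (iv) have $2$, $4$, and $2$ edges per site, and (ii) never belongs to $\cG(E_0)$. The approximation thus replaces $A_{2/3}$ by
\[
  P \simeq \tfrac23\,e^{-6\beta v_1} + \tfrac43\,e^{-\beta(4v_1 + 4v_3)}
  + \tfrac23\,e^{-\beta(2v_1 + 8v_3)}.
\]
With $q = \varepsilon_t/|\varepsilon_b|$, the ratio of the exact amplitude to the approximate one is
\begin{equation} \label{eq:ratio}
  \frac{\sigma^N(\infty)}{\sigma^N(0)} \simeq
  \begin{cases}
    1 & 3/4 < q < 7/8, \\
    5/8 & q = 7/8, \\
    \frac32\,e^{-\beta|\varepsilon_b|(8q - 7)/2} & 7/8 < q < 1, \\
    \frac52\,e^{-\beta|\varepsilon_b|/2} & q = 1, \\
    e^{-\beta|\varepsilon_b|/2} & q > 1 .
  \end{cases}
\end{equation}
For $q > 7/8$ almost all jumps belong to the family (i). The approximation counts them, although they transport no mass.

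The examples T2--T4 of Ref.~\cite{MT12} involve only $p_0$, $p_{1/3}$, and $p_1$, and their amplitudes are confirmed as $\beta\to\infty$. The example T1 has $q = 2$. There the hyperbola at $\theta_+$, the crossover, and the plateau must all be multiplied by $e^{-\beta|\varepsilon_b|/2}$.

\section{Conclusions and final remarks}

We have derived the coverage dependence of the Kubo--Green coefficient $D_c$ near a low-temperature first-order transition without any kinetic approximation. Equation~\eqref{eq:main} shows that the hyperbolas and the Lambert crossovers are determined by thermodynamics and particle conservation. The kinetics enters through two amplitudes. The local equilibrium approximation assigns to each of them the saddle energy $E_0$ of the most frequent jump. Under (G1) and (G2), the true activation energy is the threshold $E_*$ at which a charged defect can travel.

Three limitations should be noted. First, at a fixed temperature we have proved that the amplitudes tend to the bulk conductivities when $t, N\to\infty$ with $t \le cL$. If $t\to\infty$ is taken first, Eq.~\eqref{eq:main} still holds, but we have not proved that $\sigma^N_\pm(\infty)$ converges. Under (G1) and (G2) it agrees with the bulk value up to a relative error $O(e^{-c\beta})$.

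Second, Eq.~\eqref{eq:Arr} does not cover phases in which a second, distant defect fits below the level $E_*$, or in which carriers are confined to lines. Result~1 does cover such phases, and so does the criterion $E_* > E_0$ for the failure of the approximation.

Third, as in Ref.~\cite{MT12}, $\theta$ is the mean coverage in the grand canonical ensemble. The relaxation of a phase-separated layer with a fixed number of particles involves the motion of interfaces and is not addressed here.

\end{document}
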